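# Monopole stability of the electrostatic solutions of Kaluza–Klein theory: a complete classification

Claude

*Autonomous unpublished manuscript*

## Introduction

Kaluza–Klein theory is five-dimensional vacuum gravity with a Killing vector $\partial_5$ whose orbits are circles. Its spherically symmetric electrostatic solutions form a three-parameter family [1, 2]. The family contains black holes [3] and naked singularities. It also contains two kinds of regular solutions: the wormholes of Chodos and Detweiler [2], and the geodesically complete solutions identified in [7]. Regular solutions can serve as models of extended particles only if they are stable.

Tomimatsu [4] studied the monopole perturbations of some neutral solutions. Azreg-Aïnou and Clément [5] treated wormholes, and Azreg-Aïnou's thesis [6] considered the whole family, requiring the relative perturbations of the metric to be bounded. The thesis found the massive wormholes and many singular solutions stable, and left most other cases "probably unstable". Azreg-Aïnou, Clément, Constantinidis and Fabris [7] then showed that these stability arguments rested on poles created by the gauge. They proved stability for two charged families, which include the black holes, and instability in two special cases. They also argued that all neutral solutions are stable. The other cases, including the generic regular solutions, were left as eigenvalue problems for numerical study. We know of no later work that settles them.

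We decide every case analytically. Let $m$, $Q$, $\Sigma$ be the mass, electric charge and scalar charge.

- **If the Klein circle is timelike somewhere, the solution is unstable, with arbitrarily large growth rates.** This includes every wormhole and every geodesically complete solution of [7].
- **If the Klein circle is spacelike everywhere and the solution is not a black hole, there is exactly one unstable mode when**
$$m_*\equiv m-\frac{Q^2}{m+\sqrt3\,\Sigma}>0,$$
**and none when $m_*\le0$.** For $Q=0$ we set $m_*=m$. The black holes are stable, as shown in [7].

The neutral solutions reduce to Fisher solutions in four dimensions. Their instability has been studied under several boundary conditions [4, 8, 9], and we include them for completeness. The idea of removing the poles of a master equation and counting the zeros of a static mode comes from the work of González, Guzmán and Sarbach on ghost wormholes [10]. Here a further difficulty is that the coefficient of the time derivatives changes sign, in some cases infinitely often.

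Section 1 recalls the static solutions, and Section 2 reduces their perturbations to a regular first-order system. Section 3 treats stability class by class. Section 4 tabulates the results and compares them with earlier ones. Two longer proofs are placed in the appendices.

## 1. Static solutions

We use the signature $(-++++)$, indices $i,j=4,5$ with $x^4=t$, and a prime for $d/d\sigma$. The solutions are [6, 7]
$$ds^2=\lambda_{ij}dx^idx^j+N^2d\sigma^2+e^{2\beta}d\Omega^2,\qquad 
\lambda=\begin{pmatrix}-1&0\\0&1\end{pmatrix}e^{M\sigma},\qquad M=\begin{pmatrix}x-a&b\\-b&a\end{pmatrix},$$
where
$$\tau=e^{x\sigma},\qquad e^{2\beta}=H/\tau,\qquad N=H/\sqrt\tau,\qquad r'=H=r^2-\nu^2 .$$
The constants are
$$y=\det M,\qquad 4\nu^2=x^2-y,\qquad \epsilon=a-\frac x2,\qquad q^2=\frac{x^2}4-y=\epsilon^2-b^2 .$$
We exclude flat space. The charges are $m=(2x-a)/4$, $Q=b/2$ and $\Sigma=-\sqrt3a/4$. Hence $m_*=m+b^2/(4\epsilon)$ for $b\neq0$.

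Spatial infinity, $r\to+\infty$, is at $\sigma\to0^-$. We call the other end of the range of $\sigma$ the *inner end*. There are two classes.

**α)** For $y>x^2$ the solution is a wormhole. Then $r$ covers the real line and $-\pi/|\nu|<\sigma<0$.

**β)** For $y\le x^2$ we have $-\infty<\sigma<0$ and $r=-\nu\coth\nu\sigma$, or $r=-1/\sigma$ if $\nu=0$. The black holes are $y=0$, $x>0$, $a\le0$. The geodesically complete solutions of [7] are $3x^2/4\le y\le x^2$, $x>0$.

The matrix $\hat\lambda=\lambda/\sqrt\tau$ has determinant $-1$ and satisfies $\hat\lambda''=q^2\hat\lambda$. In particular
$$G\equiv\hat\lambda_{55}=\cosh q\sigma+\frac\epsilon q\sinh q\sigma .$$
The Klein circle is spacelike where $G>0$. This holds everywhere exactly when $b=0$ or $\epsilon\le-|b|$. For a wormhole $G$ always changes sign, since $q$ is imaginary and $|q|\ge2|\nu|$.

We shall use the functions
$$\rho=\beta'=r-\frac x2,\qquad w=H^2\tau^{-3/2},\qquad \omega=\frac{w'}w=4\rho+\frac x2,\qquad W=wG,$$
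$$\Lambda=\hat\lambda'+\omega\hat\lambda,\qquad \Delta=\Lambda_{55},\qquad \tilde G=-\frac\epsilon2\hat\lambda_{44}-b\hat\lambda_{45},\qquad \Gamma_0=\tilde G'+\omega\tilde G,\qquad\Gamma=k^2w+\Gamma_0,$$
where $k$ will be the growth rate. We have $\rho'=H$ and $\omega^2=12\rho^2+4H+q^2$. The Wronskian $G\tilde G'-\tilde GG'$ is constant and equals $-q^2$, as one sees at $\sigma=0$. It follows that
$$\Delta'=\omega\Delta-12\rho^2G,\qquad \Gamma'=\omega\Gamma-12\rho^2\tilde G,\qquad G\Gamma-\tilde G\Delta=k^2W-q^2. \tag{1}$$

## 2. Small monopole oscillations

A *mode* is a smooth solution $e^{kt}h(\sigma)$ of the linearized vacuum equations, with $\operatorname{Re}k>0$, which is spherically symmetric and independent of $x^5$.

We measure $h$ in the orthonormal frame that is parallel along the $\sigma$-lines. Its legs in the $(t,x^5)$ plane are the columns of $e^{-M\sigma/2}$. A mode is *unstable* if it is not pure gauge and its components in this frame are bounded in some gauge. This is a covariant form of the boundary condition of [6, 7]. A solution is *stable* if it has no unstable mode.

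Put $n=\delta N/N$ and $\kappa_i=k\delta_i^4$. A gauge vector $e^{kt}(\xi^\sigma,\xi^i)$ adds to $\delta\lambda_{ij}$, $\delta\beta$, $n$ and $h_{\sigma i}$, respectively,
$$\xi^\sigma\lambda'_{ij}+\kappa_i\xi_j+\kappa_j\xi_i,\qquad \rho\xi^\sigma,\qquad (N\xi^\sigma)'/N,\qquad \lambda_{ij}(\xi^j)'+N^2\kappa_i\xi^\sigma. \tag{2}$$
Where $\rho\ne0$, the conditions $\delta\beta=\delta\lambda_{44}=\delta\lambda_{45}=0$ fix the gauge completely. The remaining unknowns are $n$, $J_i=kh_{\sigma i}/\sqrt\tau$, and the gauge invariant
$$u=\tau^{-1/2}\,(\delta\lambda_{55}-\lambda'_{55}\,\delta\beta/\rho).$$
Appendix 1 shows that the linearized equations are equivalent to
$$u'=\Delta n,\qquad v'=\Gamma n,\qquad 12\rho^2n=\Gamma u-\Delta v, \tag{3}$$
$$J_4=v-\tfrac12\Lambda_{44}n,\qquad J_5=-\Lambda_{45}n-\tfrac12bu. \tag{4}$$
This system is regular at the zeros of $G$ and of $\Delta$. For real solutions, the phase $\theta=\arg(u+iv)$ never decreases:
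$$\theta'=\frac{12\rho^2n^2}{u^2+v^2}\ge0. \tag{5}$$

Differentiating the last of equations (3) and using (1), we find
$$n'=(\omega-2H/\rho)\,n+Gv-\tilde Gu. \tag{6}$$
Eliminating $v$ or $u$ then gives
$$\Big(\frac{\rho^2u'}{\Delta^2}\Big)'=(k^2W-q^2)\frac{\rho^2u}{\Delta^2},\qquad \Big(\frac{\rho^2v'}{\Gamma^2}\Big)'=(k^2W-q^2)\frac{\rho^2v}{\Gamma^2}. \tag{7}$$
We set $\Phi=2\rho u/\Delta$ and $\Psi=\rho v/\Gamma$. Using (1) again, we obtain two master equations:
$$\Phi''=(k^2W+U)\Phi,\qquad U=2H-2(\ln|\Delta|)'', \tag{8}$$
$$\Psi''=(k^2W+V)\Psi,\qquad V=2H-2(\ln\Gamma)''+\frac{12\rho^2k^2w}{\Gamma}. \tag{9}$$

Equation (8) is that of [6, 7], and it has poles at the zeros of $\Delta$. Equation (9) is regular wherever $\Gamma\neq0$, in particular wherever $|k|^2w>|\Gamma_0|$.

For $k=0$, the system (3) has the solution
$$u_0=\frac r\rho\Big[\Big(\frac{3x}2-\frac{4\nu^2}r\Big)G'-q^2G\Big],\qquad n_0=\frac{q^2(xr-2\nu^2)}{2\rho^2}. \tag{10}$$
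To verify it, one checks $u_0'=\Delta n_0$ and the first of equations (7).

## 3. Discussion of stability

### 3.1 Behaviour at $r=x/2$ and at the flat ends

**The sphere $\rho=0$.** Our gauge fails at $r=x/2$, but the modes are smooth there. By (2), we can reach the Gaussian gauge $n=h_{\sigma i}=0$ on any interval by quadratures. In that gauge the tangential Ricci equations form a linear second-order system for $(\delta\lambda,\delta\beta)$. Its coefficients are analytic on the whole range of $\sigma$ and analytic in $k$. Every local mode therefore extends to the whole range, and the constraints continue to hold by analyticity. The residual gauge vectors extend in the same way.

Thus modes modulo gauge form a two-dimensional space, described by (3) on any interval with $\rho\neq0$. The functions $\Phi$ and $\Psi$ are meromorphic in $\sigma$, so they continue through $\rho=0$ as solutions of (8) and (9).

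If a mode has a bounded representative near each end, we cut off the two gauge vectors and obtain a representative that is bounded everywhere. We may therefore examine the two ends separately.

**A bound on the metric.** Apply (2) with $\xi^i=0$ and $\xi^\sigma=\xi\equiv-v/(k^2w)$. This leaves $J_5$ unchanged and gives
$$\frac{\delta\lambda_{ij}}{\sqrt\tau}=u\,\delta^5_i\delta^5_j+\xi(\hat\lambda M)_{ij},\qquad \delta\beta=\rho\xi,\qquad \frac{\delta N}N=-2\rho\xi-\frac{\Gamma_0n}{k^2w},\qquad J_4=-\tfrac12\Lambda_{44}n .$$
If $\sigma$ is bounded or $q^2<0$, the parallel frame is uniformly equivalent to $\tau^{-1/4}\partial_i$. The frame components of $h_{\sigma i}$ then have size $J_i/(k\sqrt w)$. Substituting $v=\Gamma\Psi/\rho$, $n=v'/\Gamma$ and $u=(\Delta v+12\rho^2n)/\Gamma$, we get
$$|h|\le C\big(|\Psi|+|\Psi'|/\sqrt w\big). \tag{11}$$
This holds in two situations:

- near a flat end, where $|\rho|\asymp|r|$, $w\asymp r^4$ and $\Lambda,\Gamma_0=O(r)$;
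- near $\sigma=-\infty$, if $q^2<0$, $w$ is bounded below and $|\Gamma|\asymp w$.

**Flat ends.** At a flat end $V=O(r^2)$. We have $|W|\asymp r^4$, or $|W|\asymp|r|^3$ if $G$ vanishes at that end. In both cases the Liouville–Green approximation [11] applies:
$$\Psi\sim|W|^{-1/4}\exp\Big(\pm k\int\sqrt W\,d\sigma\Big). \tag{12}$$
As $r\to+\infty$ we have $W>0$. Boundedness then selects the exponentially decreasing solution, which we denote by the subscript $+$. It can be chosen analytic in $k$ and real for real $k$.

**Counting modes.** Let $L=\int_{W<0}\sqrt{-W}\,d\sigma$.

*Lemma.* Suppose that for large real $k$ there is a nonzero real solution of (3), continuous in $k$, whose mode is bounded at the inner end. Suppose also that its phase $\theta_-$, chosen continuously in $k$, satisfies $\theta_-(\sigma_c,k)\ge-o(k)$ for each fixed $\sigma_c$ near that end. Then the number $\mathcal N(k)$ of growth rates in $(0,k]$ satisfies
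$$\liminf_{k\to\infty}\mathcal N(k)/k\ge L/\pi. \tag{13}$$

*Proof.* For large $k$ we have $\Gamma>0$ on $[\sigma_c,0)$, and $V$ is bounded on compact subsets uniformly in $k$. Moreover $k^2W+V>0$ on a fixed neighbourhood of $\sigma=0$, so $\Psi_+$ has no zero there. We normalize the phase $\arg(\Psi_+'+i\Psi_+)$ in that neighbourhood.

Let $L_c$ be the part of $L$ coming from $(\sigma_c,0)$. By Sturm comparison, $\Psi_+$ has at least $kL_c/\pi-o(k)$ zeros in $(\sigma_c,0)$. The phase increases through a multiple of $\pi$ at each zero. Its value at $\sigma_c$ is therefore at most $-kL_c+o(k)$.

The map $(\Psi',\Psi)\mapsto(u,v)$ at $\sigma_c$ is triangular, and both diagonal entries have the sign of $\rho$. It changes phases by a bounded amount, so $\theta_--\theta_+\ge kL_c-o(k)$. Whenever this continuous function of $k$ is a multiple of $\pi$, the two solutions are proportional and give an unstable mode. Finally let $\sigma_c$ tend to the inner end. ∎

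### 3.2 The wormhole class $y>x^2$

*Case $G>0$ near $r=-\infty$.* By (11) and (12), the solution that decreases exponentially at that end gives a bounded mode. For large $k$ it has no zero on a fixed neighbourhood of the end, so we may take $0<\theta_-<\pi$ there. By (5), $\theta_-(\sigma_c,k)>0$. The Lemma applies, and $L>0$ because $G$ changes sign. There are infinitely many unstable modes, and they decrease exponentially at both ends.

*Case $G<0$ near $r=-\infty$.* For real $k$, all solutions oscillate at that end. Equations (11) and (12) give $h=O(|r|^{-3/4})$. Hence $\Psi_+$ is an unstable mode for every $k>0$.

### 3.3 The class $y\le x^2$

#### A) Subclass $x^2/4<y\le x^2$

Here $G$ is sinusoidal. As $\sigma\to-\infty$,
$$\rho\to\rho_\infty=\nu-\frac x2\ne0,\qquad H\to0,\qquad \omega\to\omega_\infty=4\nu-\frac{3x}2 .$$
We distinguish three cases according to the sign of $\omega_\infty$.

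*Case $x<0$ or $y<7x^2/16$.* Now $\omega_\infty>0$, and $w$ decreases exponentially.

At $k=0$ the coefficients of (3) are bounded. In (10), $u_0/r$ is asymptotic to a nonzero sinusoid and $n_0=O(r)$. Evaluating (3) at points where $|\Delta|$ is bounded below, which occur in every period, gives $|(u_0,v_0)|\asymp r$. Since $r\to\nu$ or $r=1/|\sigma|$, reduction of order shows that the static fundamental matrix and its inverse are polynomially bounded.

For $k\ge2$, the coefficients differ from the static ones by $O(k^4w)$. Variation of constants therefore gives a solution, continuous in $k$, with
$$(u,v)=(u_0,v_0)+O(k^4e^{\omega_\infty\sigma/2})\qquad\text{for }\sigma\le-C\ln k .$$
For $C$ large, its phase is within $1$ of the static phase in this region, and the static phase is $O(|\sigma|)$. By (5), $\theta_-(\sigma_c,k)\ge-C'\ln k$.

It remains to show that this mode is bounded. Use $\xi^i$ to set $h_{\sigma i}=0$, which does not change $u$ or $n$. Put $P=\lambda^{-1}\delta\lambda$ and $T=\frac12\operatorname{tr}P$, and let $e_4=(1,0)^T$. The equations $\delta R^\theta_\theta=0$ and $\delta R^i_j=0$ read
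$$(T-n)'=\frac{2Hn}\rho,\qquad \big(P'+[M,P]+(T-n)M\big)'=k^2w\,\big(u\,\mathbb 1-2n\,\hat\lambda^{-1}e_4e_4^T\big).$$
The functions $u$ and $n$ are bounded and $\int H\,d\sigma=\int dr$ converges at the inner end, so $T$ is bounded. The expression differentiated in the second equation tends exponentially to a constant.

Write $P=T\mathbb 1+s\,(M-x/2)+P_\perp$, with $P_\perp$ in the range of $\operatorname{ad}M$. On that range $\operatorname{ad}M$ has nonzero imaginary eigenvalues, so $P_\perp$ is bounded. Also $s'$ is bounded, and $u=TG+sG'+O(1)$. Evaluating this at the extrema of $G'$ shows that $s$ is bounded. Thus $h$ is bounded, and (13) holds.

*Case $x>0$, $y=7x^2/16$.* Now $w$ tends exponentially to a positive constant $w_\infty$. For large $k$, equation (9) is an exponentially small perturbation of a Hill equation. The periodic potential is $k^2w_\infty G$ plus a term bounded uniformly in $k$.

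The rotation number of the Hill equation is continuous in $k$. It tends to infinity, because $G<0$ on half of each period. On an unbounded open set of $k$, the rotation per period is therefore not a multiple of $\pi$, and the monodromy is elliptic. For these $k$ all solutions of the Hill equation are bounded, and this property survives an integrable perturbation. By (11), each such $k$ is a growth rate.

*Case $x>0$, $7x^2/16<y\le x^2$.* This case contains the geodesically complete solutions. Now $W$ oscillates with exponentially increasing amplitude. Appendix 2 proves that $|\Psi_+|+|\Psi_+'|/\sqrt w\to0$ at the inner end for a dense set of $k>0$. By (11), the growth rates are dense in $(0,\infty)$.

#### B) Subclass $y\le x^2/4$

Take $q\ge0$. As $\sigma\to-\infty$, $G'/G$ tends to a limit $\epsilon_\infty$. This limit is $-q$ if $b\ne0$, and $\epsilon$ if $b=0$. Put
$$\alpha=\lim\frac{W'}W=\lim\frac\Delta G=4\nu-\frac{3x}2+\epsilon_\infty .$$
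Since $16\nu^2=3x^2+4\epsilon_\infty^2$, the Cauchy–Schwarz inequality gives $\alpha\ge0$. Equality holds only if $\epsilon_\infty=-x/2\le0$, which leaves three families:

- the black holes;
- the conical solutions $y=0$, $a>x>0$;
- the solutions $x=y=0$, for which $W=(1+a\sigma)/\sigma^4$ and $\Delta=-(4+3a\sigma)/\sigma$.

For the first two families,
$$\rho=\frac{x\tau}{1-\tau},\qquad W=\frac{x^3(x-a+a\tau)}{(1-\tau)^4},\qquad \Delta=\frac{\sqrt\tau\,(4x-3a+3a\tau)}{1-\tau}. \tag{14}$$
We call $q=0$, $b\ne0$ the *Jordan case*.

**B.1) Behaviour at the inner end.** We exclude the black holes and the conical solutions for the moment. Then $\int_{-\infty}|\sigma W|\,d\sigma$ converges at the inner end.

Equation (8) has the static solution
$$\Phi_0=\frac{\rho u_0}\Delta\quad(b\ne0,\ \nu\neq0),\qquad \Phi_0=\frac{mr-\nu^2}{r-m}\quad(b=0),\qquad \Phi_0=\frac1{4+3a\sigma}\quad(x=y=0). \tag{15}$$
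As $\sigma\to-\infty$, $\Phi_0$ tends to a nonzero constant. The exception is the Jordan case, where $\Phi_0$ is asymptotic to a nonzero multiple of $1/\sigma$.

By variation of constants, for each $k$ there is a unique solution $\Phi_-\sim\Phi_0$, and it is continuous in $k$. Solutions independent of $\Phi_-$ grow like $\sigma$, or like $\sigma^2$ in the Jordan case. We claim that *a mode is bounded at the inner end exactly when $\Phi$ is a multiple of $\Phi_-$.*

Write the 2-metric as $-e^{2\gamma}dt^2+e^{2\psi}(dx^5+A\,dt)^2$, where both exponentials have the sign of $G$. Then $A'=-b/G^2$. In the parallel frame, the unit vector along $\partial_5$ has components $O(1)$, or $O(|\sigma|^{1/2})$ in the Jordan case. Passing between the parallel frame and the frame adapted to this decomposition therefore multiplies the components of $h$ by $O(1)$, or by $O(|\sigma|)$ in the Jordan case.

The function $c=1-6\rho G/\Delta$ has a finite limit and an integrable derivative, and $c'=O(\sigma^{-2})$ in the Jordan case. For $\alpha>0$ this follows from $\rho'=H$ and $(G'/G)'=-b^2/G^2$. For $x=y=0$ it follows from the explicit formulas above.

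In any gauge,
$$\Phi=\tfrac13(1-c)(2\delta\psi+4\delta\beta)-2\delta\beta. \tag{16}$$
A bounded mode thus has $\Phi=O(1)$, or $\Phi=O(|\sigma|)$ in the Jordan case. This excludes the growing solutions.

For the converse, use the gauge $2\delta\beta+\delta\psi=0$, $h_{\sigma i}=0$. Equations (4.2), (4.16) and (4.19) of [7] give
$$\delta\psi=\Phi,\qquad \frac{\delta N}N=c\Phi,\qquad \delta\gamma=c\Phi-2\int c'\Phi\,d\sigma,\qquad \delta A'=A'\,(c\Phi+\delta\gamma-2\Phi).$$
The two integration constants are gauge parameters, and we integrate from $-\infty$. For $\Phi=\Phi_-$, the frame components $\delta\psi$, $\delta\beta$, $\delta N/N$, $\delta\gamma$ and $G\,\delta A$ are $O(1)$. In the Jordan case they are $O(1/|\sigma|)$. This proves the claim.

For a black hole, (14) shows that $c$ is bounded, $U=O(\tau)$, and $W$ tends to a positive constant. By (16), a bounded mode must have an exponentially decreasing $\Phi$. The static solution (15) is bounded here too.

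**B.2) Solutions with $G>0$ everywhere.** By (1), $(\Delta/w)'=-12\rho^2G/w\le0$. Since $\Delta/w\to0^+$ at spatial infinity, we have $\Delta>0$ throughout. Equation (8) is therefore regular and has the positive weight $W$.

The boundary conditions found above select the principal (smallest) solution at each end. So $-k^2$ is an eigenvalue of the Friedrichs extension of $W^{-1}(-d^2/d\sigma^2+U)$ in $L^2(W\,d\sigma)$, and $k$ is real. We use Sturm's oscillation theorem in the following form [12]: the number of negative eigenvalues of this operator equals the number of interior zeros of a $k=0$ solution that is principal at one end. It remains to count the zeros of $\Phi_0$.

*Case $b=0$.* Here $\nu^2-m^2=3a^2/16$. For $a=0$, $\Phi_0$ is constant. For $a\neq0$, it has one zero in $r>\nu$ if $m>0$, and none otherwise.

*Case $x=y=0$, $a<0$.* Here $m_*=0$, and $\Phi_0$ has no zero.

*Case $\epsilon\le-|b|<0$, $\nu\neq0$.* Here $G'<0$. With $s=-\sigma$, we have $\Phi_0=r|G'|\,\Xi(s)/\Delta$, where
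$$\Xi(s)=4\nu\tanh\nu s-\frac{3x}2-q\tanh q(s+s_0),\qquad \tanh qs_0=\frac q{|\epsilon|}.$$
The last term of $\Xi$ is absent if $q=0$. The end values are
$$\Xi(0)=-\frac{3x}2-\frac{q^2}{|\epsilon|}=-4m_*,\qquad \Xi(\infty)=\alpha .$$

If $q=0$, then $\Xi$ is increasing. If $q>0$, then $d\Xi/ds$ has the sign of
$$\varphi(s)=2\nu\cosh q(s+s_0)-q\cosh\nu s .$$
Since $2\nu\ge q$, we have $\varphi(0)>0$. If $\nu\le q$, then $\varphi$ stays positive. If $\nu>q$, then $d^2\varphi/ds^2-q^2\varphi<0$, so $\varphi$ has no nonpositive local minimum and changes sign at most once. In every case $\Xi$ first increases, and then possibly decreases towards $\alpha$.

If $\alpha>0$, it follows that $\Xi$ has one zero when $m_*>0$ and none when $m_*\le0$. For a black hole, $\nu=q$ and $\Xi$ increases to $\alpha=0$, so there is no zero. This proves the second statement of the Introduction.

**B.3) Solutions with $\epsilon\ge|b|>0$.** Here $G<0$ near the inner end.

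*Non-conical case.* The solution $\Phi_-$ gives a mode bounded at the inner end. It has no zero near that end, locally uniformly in $k$, and so neither has $u$. We may take $|\theta_-|<\pi/2$ there. By (5) and the Lemma, (13) holds.

*Conical case.* By (14), $W=W_\infty+O(\tau)$ with $W_\infty<0$. The functions $H$, $\rho$, $\psi'$ and $\psi''$ are $O(\tau)$.

Put $T=\delta\gamma+\delta\psi$ and $X=2\delta\beta+\delta\psi$. Use the harmonic gauge $\delta N/N=T+2\delta\beta$, $h_{\sigma i}=0$, which (2) reaches by solving a linear differential system. Equations (4.10)–(4.14) of [7] become
$$\delta\beta''-k^2W\delta\beta=2H(T+\delta\beta),\qquad \delta\psi''-k^2W\delta\psi=2\psi''(T-2\delta\psi),\qquad T''-k^2WT=2k^2WX,$$
$$X'=\frac x2X+O(\tau)\,\big(|T|+|\delta\beta|+|\delta\psi|\big).$$

For real $k$, the limit of the first three equations has imaginary exponents and Jordan blocks of size at most two. All solutions are therefore $O(|\sigma|)$. The first two equations then show that $\delta\beta$ and $\delta\psi$ are sinusoids up to $O(|\sigma|\tau)$.

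No nonzero sinusoid satisfies $X'=xX/2$, so $X=O(|\sigma|\tau)$. The third equation then shows that $T$ is bounded. Finally $\delta A'=A'(2T-4\delta\psi)$, so we can choose $G\,\delta A=O(\sqrt\tau)$. As $q>0$, the change to the parallel frame is bounded. Every mode with real $k$ is thus bounded at the inner end, and every $k>0$ is a growth rate.

## 4. Conclusion

The following table covers the whole family. "Linear count" means that (13) holds with $L>0$.

| Klein circle | Solutions | Result |
|---|---|---|
| spacelike everywhere | black holes | stable |
| | others, $m_*\le0$ | stable |
| | others, $m_*>0$ | exactly one unstable mode |
| timelike somewhere | $y>x^2$, $G>0$ near $r=-\infty$ | unstable, linear count |
| | $y>x^2$, $G<0$ near $r=-\infty$ | unstable, every $k>0$ |
| | $x^2/4<y\le x^2$, with $x<0$ or $y<7x^2/16$ | unstable, linear count |
| | $x>0$, $y=7x^2/16$ | unstable, an unbounded open set of $k$ |
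| | $x>0$, $7x^2/16<y\le x^2$ | unstable, a dense set of $k$ |
| | $\epsilon\ge\lvert b\rvert>0$, not conical | unstable, linear count |
| | $y=0$, $a>x>0$ | unstable, every $k>0$ |

Let us compare this with earlier work. The two open regions found stable in [6], namely $y>x^2$ and $0<y<x^2$ with $x>0$, are entirely unstable. In particular, the conjecture of [6] that massive wormholes are stable against all multipoles is false.

Our results agree with [7] on the black holes, but not on the neutral solutions. The argument of [7] shows that a bounded $\delta\psi$ vanishes in the harmonic gauge. This does not make the mode trivial. Residual gauge vectors satisfy $(\xi^\sigma)''=k^2W\xi^\sigma$, which is the equation obeyed by $\delta\psi$. For $a\ne0$, they remove $\delta\psi$ from any mode. As a check, our criterion gives exactly one unstable mode for $b=0$, $a=x>0$. That solution is time times the Euclidean Schwarzschild metric, whose negative mode is known [8].

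The scope of the classification is that of [6, 7]. It concerns monopole modes independent of $x^5$, with bounded relative perturbations. Other boundary conditions at a naked singularity can give other answers [4, 9]. Where the Klein circle is timelike, the surfaces of constant $t$ are timelike too and the reduced wave equation is elliptic. This is the origin of the unbounded growth rates.

## Appendix 1. Derivation of the system (3)

Let $\mathcal K$ be the extrinsic curvature of the surfaces of constant $\sigma$, and $R^{(4)}$ their scalar curvature. We linearize the four equations
$$\nabla_\mu\mathcal K^\mu_i=\partial_i\mathcal K\quad(i=4,5),\qquad \mathcal K^2-\mathcal K^\mu_\nu\mathcal K^\nu_\mu=R^{(4)},\qquad \Box\beta=e^{-2\beta},$$
in the gauge $\delta\beta=\delta\lambda_{44}=\delta\lambda_{45}=0$. The last equation is $R^\theta_\theta=0$.

Write $\ell=\hat\lambda_{45}$, $P=\lambda^{-1}\delta\lambda$ and $T=\frac12\operatorname{tr}P=-\frac12u\hat\lambda_{44}$. With $N$ the background lapse, we have $N\mathcal K^\theta_\theta=\rho(1-n)$ and $2N\mathcal K^i_j=(M+\mathcal A)^i_j$, where
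$$\hat\lambda\mathcal A=\begin{pmatrix}0&0\\bu&u'-\epsilon u\end{pmatrix}-n\hat\lambda M-\begin{pmatrix}2J_4&J_5\\J_5&0\end{pmatrix}. \tag{17}$$

The momentum constraints give
$$\mathcal A^4_5=-bT,\qquad \mathcal A^5_5=(x-a)T-\tfrac12\operatorname{tr}(MP)+4\rho n=u\big(\epsilon\hat\lambda_{44}+\tfrac12b\ell\big)+4\rho n .$$
We lower the upper index, using $\det\hat\lambda=-1$ and the relation $b(\hat\lambda_{44}+G)=-2\epsilon\ell$, which expresses the symmetry of $\hat\lambda M$. The result is
$$(\hat\lambda\mathcal A)_{55}=-\epsilon u+4\rho Gn,\qquad (\hat\lambda\mathcal A)_{45}=\tfrac12bu+4\rho\ell n .$$
Comparison with (17) gives $u'=\Delta n$ and the expression (4) for $J_5$.

Since $N^2\delta R^{(4)}=k^2wu$, the Hamiltonian constraint is
$$\tfrac12\operatorname{tr}\big[(x+4\rho-M)\mathcal A\big]-(2x+4\rho)\rho n=k^2wu .$$
Using $(x+4\rho-M)\hat\lambda^{-1}=-\operatorname{adj}\Lambda$, this becomes
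$$\Delta J_4-\Lambda_{45}J_5=k^2wu+4Hn+\tfrac12\Lambda_{44}(u'-\epsilon u)-\tfrac12b\Lambda_{45}u .$$
Insert $u'$, $J_5$ and $\det\Lambda=-(4H+12\rho^2)$, and define $v=J_4+\frac12\Lambda_{44}n$. We obtain $\Delta v=\Gamma u-12\rho^2n$.

The equation for $\beta$ gives
$$(T-n)'+GJ_4-\ell J_5=2Hn/\rho .$$
With $\hat\lambda_{44}'=-\epsilon\hat\lambda_{44}-b\ell$ and $\operatorname{tr}(\hat\lambda^{-1}\Lambda)=2\omega$, this is (6). Given the previous equations and (1), equation (6) is equivalent to $v'=\Gamma n$.

The other field equations follow from the Bianchi identities. Let $E$ be the linearized Einstein tensor. The constraints say that $E_{\sigma\sigma}=E_{\sigma i}=0$. The identities then give $E^{4i}=0$ and $\lambda'_{55}E^{55}+4\rho E^\theta_\theta=0$. The equation $\delta R^\theta_\theta=0$ gives $E^\theta_\theta=\lambda_{55}E^{55}$. Hence $\Delta E^{55}=0$. The zeros of $\Delta$ are isolated, so $E=0$.

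## Appendix 2. Density of the growth rates for $x>0$, $7x^2/16<y\le x^2$

We adapt the spectral averaging behind Shnol's theorem, in the form used by Last and Simon [13].

Put $z=k^2$. Fix $z_0>0$ and an arbitrarily small disc $D$ centred at $z_0$. Near the inner end $w\to\infty$, so $\Gamma\ne0$ and
$$V=12\rho^2-6H+O(1/w),$$
uniformly on a neighbourhood of $\overline D$. The remainder is analytic in $z$ and real for real $z$. We work in this region throughout.

We shall find a real $z\in D$ for which $\Psi_+\to0$ at the inner end. This suffices. Indeed $\Psi''=O(w)\Psi$, so interpolation on intervals of length $w^{-1/2}$ then gives $\Psi_+'/\sqrt w\to0$.

**Step 1: a monotone flux.** For a solution of (9), define
$$B(\sigma,z)=\frac{\operatorname{Im}(\overline\Psi\Psi'/z)}{\operatorname{Im}(1/z)} .$$
As $W$ is real and $V\to12\rho_\infty^2>0$, there is a constant $c_0>0$ such that
$$B'=|\Psi'|^2+\frac{\operatorname{Im}(V/z)}{\operatorname{Im}(1/z)}\,|\Psi|^2\ge|\Psi'|^2+c_0|\Psi|^2 .$$
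The solution $\Psi_+$ is analytic in $z$ and real for real $z$. Its flux $B_+$ therefore extends continuously to real $z$, where the same inequality holds.

If $B_+(\sigma,z_0)\ge0$ throughout the region, then $\Psi_+$ and $\Psi_+'$ are square integrable at $z=z_0$. Then $\Psi_+\to0$, and we are done. Otherwise we can shrink $D$ so that $B_+<0$ for all $z\in D$ and all $\sigma$ below some $\sigma_1$.

Let $s_1>s_2>\cdots$ be the minima of $G$ below $\sigma_1$. Put $K_l=\sqrt{z_0|W(s_l)|}$, which grows exponentially with $l$. Given a cut-off $\bar l$, let $\Psi_-$ be the solution with $\Psi_-=0$ and $\Psi_-'=1$ at $s_{\bar l}$. Its flux is positive for $\sigma>s_{\bar l}$.

For $l<\bar l$, define at $\sigma=s_l$
$$f_\pm=\pm\frac{z_0\Psi_\pm'}{zK_l\Psi_\pm},\qquad F_l(z)=\frac{f_+f_--1}{f_++f_-}=-\frac z{z_0}\;\frac{K_l\Psi_+\Psi_-+z_0^2\Psi_+'\Psi_-'/(z^2K_l)}{\Psi_+'\Psi_--\Psi_-'\Psi_+}.$$
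The signs of the fluxes give $\operatorname{Im}f_\pm>0$ for $\operatorname{Im}z>0$. Hence $\operatorname{Im}F_l>0$ there.

The function $F_l$ is meromorphic in $D$ and real on the real axis. Its poles $z_\mu$ are therefore real and simple, with negative residues. They are the zeros of the Wronskian in the denominator, which does not depend on $l$. At these points $\Psi_-$ is proportional to $\Psi_+$. The residues thus have the form $-p_\mu E_l(z_\mu)$, where $p_\mu>0$ is independent of $l$ and
$$E_l(z)=K_l\Psi_+(s_l)^2+\frac{z_0^2\,\Psi_+'(s_l)^2}{z^2K_l}.$$

**Step 2: the limit $l\to\infty$.** Fix $z$ with $\operatorname{Im}z>0$, and let $\zeta=\sqrt{z/z_0}$ lie in the first quadrant. In the variable $\eta=K_l(\sigma-s_l)$, equation (9) converges on compact sets to $\Psi_{\eta\eta}=-\zeta^2\Psi$.

The solution $e^{i\zeta\eta}$ has negative flux and dominates as $\eta\to-\infty$. The solution $e^{-i\zeta\eta}$ has positive flux and dominates as $\eta\to+\infty$. The sign conditions of Step 1 pass to the limit for all $\eta$. So every subsequential limit of the normalized $\Psi_\pm$ is a multiple of $e^{\pm i\zeta\eta}$. Consequently
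$$f_\pm\to\frac i\zeta,\qquad F_l(z)\to\frac i2\Big(\zeta+\frac1\zeta\Big),$$
uniformly in $\bar l>l$.

Pointwise convergence of positive harmonic functions on the upper half-disc implies weak convergence of their boundary measures. On the open diameter, the boundary measure of $\operatorname{Im}F_l$ is $\pi\sum_\mu p_\mu E_l(z_\mu)\delta_{z_\mu}$. The limit has a positive continuous density there.

Fix a closed interval $I$ of positive length inside the diameter. There are then $l_0$ and positive constants $C_1$, $C_2$ such that
$$C_1\le\sum_{z_\mu\in I}p_\mu E_l(z_\mu)\le C_2\qquad\text{for all }\bar l>l\ge l_0 .$$
Multiply the upper bound by $l^{-2}$, sum over $l$, and compare with the lower bound at $l_0$. We find that some $z_\mu\in I$ satisfies
$$\sum_{l_0\le l<\bar l}l^{-2}E_l(z_\mu)\le\frac{2C_2}{C_1}\max_IE_{l_0}.$$
The right side does not depend on $\bar l$. Let $\bar l\to\infty$ and take a limit point $z\in I$ of these $z_\mu$. Then $E_l(z)=O(l^2)$, that is,
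$$S_l\equiv|\Psi_+(s_l)|+|\Psi_+'(s_l)|/K_l=O\big(l\,K_l^{-1/2}\big).$$

**Step 3: a uniform bound.** Consider the interval around $s_l$ on which $W<0$. There the function $\mathcal E=\Psi_+'^2-zW\Psi_+^2$ satisfies
$$\mathcal E'=-zW'\Psi_+^2+2V\Psi_+\Psi_+' .$$

We have $W'=w\Delta$, and $\Delta/w$ is monotone on the interval by (1). So $W$ has a single critical point there. At that point $G'/G=-\omega$ is bounded. Hence $|W'|\le C|W|$ between it and $s_l$, and $\mathcal E$ changes there by a bounded factor.

As we move away from the critical point in either direction, the first term in $\mathcal E'$ decreases $\mathcal E$. The second is at most $C\mathcal E/\sqrt{z|W|}$, and the integral of $(z|W|)^{-1/2}$ over the interval is $O(1/K_l)$. Therefore $\mathcal E\le CK_l^2S_l^2$ on the closed interval.

It follows that $|\Psi_+'|\le CK_lS_l$ on the whole interval. At distance at least $d$ from its ends, we also have $|\Psi_+|\le CS_l/\sqrt d$. Taking $d=K_l^{-2/3}$ and integrating $\Psi_+'$ over the two remaining pieces gives
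$$|\Psi_+|\le CK_l^{1/3}S_l=O\big(l\,K_l^{-1/6}\big).$$

On the intervening intervals $zW+V>0$, so $|\Psi_+|$ is bounded by its values at their ends. Since $K_l$ grows exponentially, $\Psi_+\to0$. ∎
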